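\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dif}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A telescoping proof of the Brezis--Van Schaftingen--Yung formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sobolev semi-norm, Marcinkiewicz space, difference quotients}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brezis, Van Schaftingen and Yung that $\|\nabla u\|_{L^p}$ is comparable to the weak $L^p$ quasi-norm of $(u(x)-u(y))/|x-y|^{N/p+1}$. The upper bound is obtained, for all $N\ge1$ and $p\ge1$ at once, from the triangle inequality, convexity and a telescoping sum. It requires no covering lemma, maximal function or reduction to one dimension.
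\end{abstract}

\maketitle

\section{Introduction}

For $0<s<1$ and $1\le p<\infty$, the Gagliardo semi-norm of a function $u$ on $\R^N$ is
\[
|u|_{W^{s,p}}:=\Bigl\|\frac{u(x)-u(y)}{|x-y|^{\frac Np+s}}\Bigr\|_{L^p(\R^N\times\R^N)}.
\]
At $s=1$ this expression is finite only for constant functions \cite{Brezis}. Bourgain, Brezis and Mironescu \cite{BBM} recovered $\|\nabla u\|_{L^p}$ from it by renormalizing and letting $s\nearrow1$. Brezis, Van Schaftingen and Yung \cite{BVY} discovered that one may instead keep $s=1$ and pass from $L^p$ to weak $L^p$. The purpose of this note is to give a simpler proof of their theorem, which reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{BVY}}]\label{thm:main}
Let $N\ge1$. There are positive constants $c$ and $C$, depending on $N$ alone, such that whenever $1\le p<\infty$ and $u\in C_c^\infty(\R^N)$,
\begin{equation}\label{eq:main}
c^p\|\nabla u\|_{L^p(\R^N)}^p\le
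\Bigl[\frac{u(x)-u(y)}{|x-y|^{\frac Np+1}}\Bigr]_{M^p(\R^N\times\R^N)}^p
\le C\|\nabla u\|_{L^p(\R^N)}^p .
\end{equation}
\end{theorem}

The middle term is by definition $\sup_{\lambda>0}\lambda^p\cL^{2N}(E_\lambda)$, where $\cL^d$ is the Lebesgue measure on $\R^d$ and
\[
E_\lambda:=\Bigl\{(x,y)\in\R^N\times\R^N : x\ne y,\ \frac{|u(x)-u(y)|}{|x-y|^{\frac Np+1}}\ge\lambda\Bigr\}.
\]

The lower bound comes from an exact formula, which we also prove.

\begin{theorem}[{\cite[Theorem 1.2]{BVY}}]\label{thm:limit}
If $N\ge1$, $1\le p<\infty$ and $u\in C_c^\infty(\R^N)$, then
\[
\lim_{\lambda\to\infty}\lambda^p\cL^{2N}(E_\lambda)=\frac{k(p,N)}{N}\|\nabla u\|_{L^p(\R^N)}^p .
\]
\end{theorem}

Here $k(p,N):=\int_{\Sp^{N-1}}|e\cdot\omega|^p\dif\omega$ for a fixed unit vector $e$. It is at most the total measure $\sigma_{N-1}$ of the sphere $\Sp^{N-1}$ (with $\sigma_0=2$).

We make three comments on the proofs and on earlier work.

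First, the difficulty in Theorem~\ref{thm:main} lies in the upper bound at $p=1$. For $p>1$ the maximal function theorem gives a quick argument, but its constant blows up as $p\searrow1$ \cite[Remark 2.3]{BVY}. The full proof in \cite{BVY} bounds $u(x)-u(y)$ by a line integral, reduces matters by the method of rotations to a weighted inequality on $\R$, and proves that inequality with the Vitali covering lemma; see also \cite{BSVY}. The other proofs known to us combine Poincar\'e-type inequalities with coverings by balls \cite{DLYYZ1,PSSY} or with systems of dyadic cubes \cite{DLYYZ2}.

Second, our proof selects no intervals, balls or cubes. We integrate the excess of $|u(x+h)-u(x)|^p/|h|^p$ over the threshold $\lambda^p|h|^N$. When $h$ is halved this integral increases, and the increase controls the part of $E_\lambda$ on which $y-x=h$. Adding up the increases gives
\begin{equation}\label{eq:explicit}
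\sup_{\lambda>0}\lambda^p\cL^{2N}(E_\lambda)\le\frac{\log2}{1-2^{-N}}\,k(p,N)\,\|\nabla u\|_{L^p(\R^N)}^p .
\end{equation}
Thus $C=2\sigma_{N-1}\log2$ is admissible in \eqref{eq:main}, and the factor $5^N$ that the covering lemma produces in \cite{BVY} disappears. For $N=p=1$ we get
\[
\cL^2\bigl(\{(x,y)\in\R^2:|u(x)-u(y)|\ge|x-y|^2\}\bigr)\le4\log2\int_\R|u'| ,
\]
where, by Theorem~\ref{thm:limit}, the constant $4\log 2\approx2.77$ cannot be replaced by a number less than $2$.

Third, the ingredients have precedents. Comparing the increments $h$ and $h/2$ by convexity is classical, and is used for instance in \cite{BBM}. The closest argument is due to Dai, Yang, Yuan and Zhao \cite[Lemma 2.2]{DYYZ}, who build on Frank \cite[Lemma 2]{Frank}. They iterate the truncations $(t-a)_+$ and $\min\{t,a\}$ over dyadic subdivisions of a segment and cancel the intermediate terms. Their estimates run in the opposite direction to \eqref{eq:explicit}: they bound the measure of superlevel sets from \emph{below}, using $(t-a)_+$ for thresholds that grow as the scale shrinks. Our observation is that for thresholds that shrink with the scale, the same truncation yields the \emph{upper} bound. We have not seen this used before. For Theorem~\ref{thm:limit} we claim no new idea: we use the rescaling of \cite[Section 3]{BSVY}, which for $\lambda\to0$ and a related functional goes back to Nguyen \cite{Nguyen}.

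Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:limit} in Section~\ref{sec:limit}. Section~\ref{sec:weights}, which is not needed for either, applies the same method to the weighted inequalities of \cite{BSVY}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The lower bound follows from Theorem~\ref{thm:limit}. Indeed, if $\alpha>0$ denotes the measure of $\{\omega\in\Sp^{N-1}:|e\cdot\omega|\ge1/2\}$, then
\[
\frac{k(p,N)}{N}\ge\frac{\alpha}{2^pN}\ge c^p,\qquad c:=\frac12\min\Bigl\{1,\frac\alpha N\Bigr\}.
\]

We turn to the upper bound. Replacing $u$ by $u/\lambda$, it suffices to estimate $\cL^{2N}(E_1)$. For $h\in\R^N\setminus\{0\}$ set
\[
q_h(x):=\frac{|u(x+h)-u(x)|^p}{|h|^p},\qquad
m(h):=\cL^N\bigl(\{x\in\R^N:q_h(x)\ge|h|^N\}\bigr),
\]
so that the substitution $y=x+h$ gives $\cL^{2N}(E_1)=\int_{\R^N}m(h)\dif h$. Write $\omega:=h/|h|$. Since $q_h(x)\le\int_0^1|\nabla u(x+th)\cdot\omega|^p\dif t$ by H\"older's inequality, we have the usual bound
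\begin{equation}\label{eq:usual}
\int_{\R^N}q_h\le\int_{\R^N}|\nabla u\cdot\omega|^p .
\end{equation}
By Chebyshev's inequality, $|h|^Nm(h)$ is at most the right-hand side of \eqref{eq:usual}. The key point is that, up to a factor at most $2$, this bound survives summation over all dyadic multiples of $h$.

\begin{proposition}\label{prop:key}
For every $h\ne0$,
\[
(1-2^{-N})\sum_{j\in\Z}|2^jh|^N\,m(2^jh)\le\int_{\R^N}|\nabla u\cdot\omega|^p .
\]
\end{proposition}

\begin{proof}
With $t_+:=\max\{t,0\}$, let
\[
\Phi(h):=\int_{\R^N}\bigl(q_h-|h|^N\bigr)_+ .
\]
The triangle inequality and the convexity of $t\mapsto t^p$ give
\begin{equation}\label{eq:mid}
q_h(x)\le\tfrac12\,q_{h/2}(x)+\tfrac12\,q_{h/2}(x+h/2).
\end{equation}
Apply the nondecreasing convex function $t\mapsto(t-|h/2|^N)_+$ and integrate in $x$. By translation invariance,
\[
\int_{\R^N}\bigl(q_h-|h/2|^N\bigr)_+\le\Phi(h/2).
\]
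The integrand on the left is everywhere at least $(q_h-|h|^N)_+$, and exceeds it by exactly $(1-2^{-N})|h|^N$ on the set $\{q_h\ge|h|^N\}$. Therefore
\begin{equation}\label{eq:step}
\Phi(h)+(1-2^{-N})\,|h|^N\,m(h)\le\Phi(h/2).
\end{equation}
Use \eqref{eq:step} with $2^jh$ in place of $h$ and sum over $|j|\le J$. The values of $\Phi$ are finite by \eqref{eq:usual}, so the sum telescopes:
\[
(1-2^{-N})\sum_{|j|\le J}|2^jh|^N\,m(2^jh)\le\Phi(2^{-J-1}h)-\Phi(2^Jh)\le\int_{\R^N}|\nabla u\cdot\omega|^p .
\]
The last inequality uses $\Phi\ge0$ and \eqref{eq:usual}. Now let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The dilates $2^jA$, $j\in\Z$, of the annulus $A:=\{1\le|h|<2\}$ partition $\R^N\setminus\{0\}$. Hence, by Proposition~\ref{prop:key} and polar coordinates,
\begin{equation}\label{eq:annulus}
\begin{split}
\cL^{2N}(E_1)=\int_A\sum_{j\in\Z}|2^jh|^N\,m(2^jh)\,\frac{\dif h}{|h|^N}
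&\le\frac1{1-2^{-N}}\int_1^2\frac{\dif r}{r}\int_{\Sp^{N-1}}\int_{\R^N}|\nabla u\cdot\omega|^p\dif x\dif\omega\\
&=\frac{\log2}{1-2^{-N}}\,k(p,N)\,\|\nabla u\|_{L^p(\R^N)}^p .
\end{split}
\end{equation}
This proves \eqref{eq:explicit}, and with it the upper bound in \eqref{eq:main}.
\end{proof}

\begin{remark}
The sum above ranges over integrals, one for each scale, and no supremum over scales is ever taken at a fixed point $x$. This is why the failure of the maximal function theorem in $L^1$ plays no role.
\end{remark}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

Put $\varepsilon:=\lambda^{-p/N}$. The substitution $y=x+\varepsilon h$ has Jacobian $\varepsilon^N=\lambda^{-p}$ and gives
\[
\lambda^p\cL^{2N}(E_\lambda)=\cL^{2N}(F_\varepsilon),\qquad
F_\varepsilon:=\bigl\{(x,h):h\ne0,\ q_{\varepsilon h}(x)\ge|h|^N\bigr\}.
\]
As $\varepsilon\to0$, we have $q_{\varepsilon h}(x)\to|\nabla u(x)\cdot\omega|^p$, where $\omega=h/|h|$. So the characteristic function of $F_\varepsilon$ converges to that of
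\[
F:=\bigl\{(x,h):h\ne0,\ |\nabla u(x)\cdot\omega|^p\ge|h|^N\bigr\},
\]
except possibly where $|\nabla u(x)\cdot\omega|^p=|h|^N$. This exceptional set is null, since for given $x$ and $\omega$ the equation allows at most one value of $|h|$.

If $(x,h)\in F_\varepsilon$, then $|h|\le R:=\|\nabla u\|_{L^\infty}^{p/N}$, and one of the points $x$, $x+\varepsilon h$ lies in the support of $u$. For $\varepsilon\le1$ the sets $F_\varepsilon$ are thus contained in the bounded set where $|h|\le R$ and $\operatorname{dist}(x,\operatorname{supp}u)\le R$. By dominated convergence,
\[
\lim_{\lambda\to\infty}\lambda^p\cL^{2N}(E_\lambda)=\cL^{2N}(F)
=\int_{\R^N}\int_{\Sp^{N-1}}\int_0^{|\nabla u(x)\cdot\omega|^{p/N}}r^{N-1}\dif r\dif\omega\dif x
=\frac{k(p,N)}N\|\nabla u\|_{L^p(\R^N)}^p ,
\]
as claimed. \qed

\section{Extending the upper bound to other weights and to rough functions}\label{sec:weights}

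The smoothness of $u$ entered Proposition~\ref{prop:key} only through \eqref{eq:usual}. For a measurable function $u\colon\R^N\to\R$, define $q_h$ as before and let
\[
K_p(u):=\sup_{h\ne0}\int_{\R^N}q_h .
\]
If $u$ is locally integrable and $\nabla u\in L^p$, then $K_p(u)\le\|\nabla u\|_{L^p}^p$. If $\nabla u$ is a finite measure, then $K_1(u)$ is at most its total variation. Both facts follow from \eqref{eq:usual}, which holds for any $C^1$ function, by mollification and Fatou's lemma.

Brezis, Seeger, Van Schaftingen and Yung \cite[Theorem 2.2]{BSVY} extended the upper bound in \eqref{eq:main} to such functions and to the measures $|x-y|^{\gamma-N}\dif x\dif y$ with $\gamma\notin[-1,0]$. For $p=1$ this range of $\gamma$ is optimal \cite[Theorem 1.4]{BSVY}. They use the covering argument when $\gamma>0$ and a stopping time argument when $\gamma<-1$. Telescoping handles both cases, with different constants.

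\begin{theorem}\label{thm:weights}
Let $N\ge1$, $1\le p<\infty$ and $\gamma\in\R\setminus[-1,0]$. Set $\beta:=\gamma$ if $\gamma>0$, and $\beta:=-\gamma-1$ if $\gamma<-1$. Then for every measurable $u\colon\R^N\to\R$ and every $\lambda>0$,
\[
\lambda^p\iint_{\{x\ne y,\ |u(x)-u(y)|\ge\lambda|x-y|^{1+\gamma/p}\}}|x-y|^{\gamma-N}\dif x\dif y
\le\frac{\sigma_{N-1}\log2}{1-2^{-\beta}}\,K_p(u).
\]
\end{theorem}

\begin{proof}
We may assume that $\lambda=1$ and $K_p(u)<\infty$. Let now $m(h):=\cL^N(\{q_h\ge|h|^\gamma\})$. As in \eqref{eq:annulus}, the double integral equals
\[
\int_{\R^N}|h|^{\gamma-N}m(h)\dif h=\int_A\sum_{j\in\Z}|2^jh|^\gamma\,m(2^jh)\,\frac{\dif h}{|h|^N}.
\]
Since $\int_A|h|^{-N}\dif h=\sigma_{N-1}\log2$, it is enough to show that
\begin{equation}\label{eq:sum}
(1-2^{-\beta})\sum_{j\in\Z}|2^jh|^\gamma\,m(2^jh)\le K_p(u)\qquad\text{for all }h\ne0 .
\end{equation}

When $\gamma>0$, this is the proof of Proposition~\ref{prop:key} with the exponent $N$ replaced by $\gamma$ and \eqref{eq:usual} replaced by $\int q_h\le K_p(u)$.

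When $\gamma<-1$, we truncate from above and set
\[
\Psi(h):=\int_{\R^N}\min\{q_h,|h|^\gamma\}\in[0,K_p(u)].
\]
Let $a:=2|2h|^\gamma=2^{-\beta}|h|^\gamma$. By \eqref{eq:mid} at $2h$ and the subadditivity of $t\mapsto\min\{t,a\}$ on $[0,\infty)$,
\[
\min\{q_{2h}(x),|2h|^\gamma\}\le\tfrac12\min\{q_h(x),a\}+\tfrac12\min\{q_h(x+h),a\}.
\]
Integrating gives $\Psi(2h)\le\int\min\{q_h,a\}$. As $a<|h|^\gamma$, raising the cap from $a$ to $|h|^\gamma$ does not decrease the integrand, and increases it by exactly $(1-2^{-\beta})|h|^\gamma$ on $\{q_h\ge|h|^\gamma\}$. Hence
\[
\Psi(2h)+(1-2^{-\beta})\,|h|^\gamma\,m(h)\le\Psi(h).
\]
Replacing $h$ by $2^jh$ and summing over $j$ yields \eqref{eq:sum}.
\end{proof}

\end{document}
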